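\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\sgn}{sgn}

\title[Vertex enclosure constraints of arbitrary order]{Vertex enclosure
constraints for geometrically continuous surfaces of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a network of space curves can be interpolated by a $G^k$
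surface with one regular smooth patch per face. This vertex enclosure problem
had been treated for $k=1$ and $k=2$. We give necessary and sufficient
conditions for every order $k$, every valence $n$ and all angles. If no two
curves at a vertex have opposite tangents, the only conditions beyond the
existence of a common $k$-jet are at most $k$ linear equations of order $k+1$,
which come from the fixed vectors of an explicit monodromy. There are none if
$n\le k+2$. For larger valence and generic or small angles, there is exactly one
if $k$ is odd and $n$ is even, and none otherwise. Opposite tangents can raise
the order of the conditions, up to the sharp bound $\lfloor(3k+1)/2\rfloor$. On a
closed surface the conditions at the vertices suffice for a global interpolant,
whose patches can be taken polynomial if the curves are.
\end{abstract}

\maketitle

\section{Introduction}

Designers often describe a shape by its curves. Cross sections, feature lines
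and outlines are drawn first, and each face of the resulting network is then
filled with a parametric patch. In Computer Aided Geometric Design, adjacent
patches are required to have contact of order $k$ along their common curve. This
is geometric continuity of order $k$, or $G^k$ continuity
\cite{Hahn,PetersHandbook}. Tangent planes are continuous when $k=1$, curvatures
when $k=2$, and their rates of change when $k=3$.

Not every network can be filled in this way, even if it lies on a $C^k$ surface.
The mixed derivatives of a patch at a corner are tied to those of both its
neighbors, and the resulting cyclic system need not be solvable. The conditions
that this places on the curves are the \emph{vertex enclosure constraints}. They
can be bypassed by splitting the faces, or by using patches that are not smooth at
their corners, as in the Gregory-type schemes of \cite{ABC,SalviVarady}. They
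cannot be bypassed with one regular polynomial patch per face, whatever its
degree.

For $k=1$ the problem was solved by Peters \cite{Peters91}: there is at most one
constraint at a vertex, and it occurs only for even valence. Hermann, Peters and
Strotman expressed it in terms of normal curvatures \cite{HPS09}. They then
analyzed the case $k=2$, in which a new constraint appears and the rank of the
system depends on the angles \cite{HPS10,HPS12}. For general $k$, the equations
around a vertex and sufficient conditions for solving them were studied in
\cite{Hahn,Peters92}. To our knowledge, the networks that can be interpolated
have not been characterized for any $k\ge3$.

Two other lines of work bear on the question. A $C^k$ function with smooth pieces
may have extra derivatives at a vertex. This supersmoothness was studied in
\cite{Sorokina,ShekhtmanSorokina}, and Floater and Hu \cite{FloaterHu} reduced it,
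for straight edges, to a question on polynomial splines by expanding each piece
in a Taylor series. In one variable, splines that vanish at all their knots govern
interpolation at the knots, and they can be analyzed with oscillation matrices
\cite{deBoor,FriedlandMicchelli}. We use both ideas.

Our aim is to solve the vertex enclosure problem for all $k$. We identify the
constraints with splines on the circle that vanish to a prescribed order at their
knots. A count of zeros shows that, with one exception, these exist only in degree
$k+1$. In that degree they are the fixed vectors of a $k\times k$ orthogonal or
symplectic matrix, which we study by total positivity. The resulting criterion is
Theorem~\ref{thm:main}, and the constraints of order $k+1$ are counted in
Theorem~\ref{thm:count}. The criterion is in closed form except for one degenerate
family, where it is the solvability of an explicit finite linear system. That
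family requires $k\ge4$, valence at least $5$ and at least two pairs of opposite
tangents.

Section~2 states the problem at a vertex and relates it to homogeneous splines.
Section~3 describes the obstructions in each degree, and Section~4 counts those of
degree $k+1$. The enclosure theorem is proved in Section~5 and extended to whole
networks in Section~6. Section~7 contains examples, and an appendix summarizes the
resulting test.

\section{Curve networks around a vertex}

Throughout, $k\ge1$ is fixed, $d=k+1$, and smooth means $C^\infty$. We write
$[u,v]$ for the determinant of two plane vectors, $\ell_e=[e,\cdot\,]$, and $R_j$
for the space of real binary forms of degree $j$.

\subsection{Stars and their interpolants}

\begin{definition}
A \emph{star} of valence $n\ge3$ is a family of germs of smooth arcs
$\bc_i=(\gamma_i,z_i):[0,\varepsilon)\to\RR^2\times\RR$, $i\in\ZZ/n\ZZ$, with
$\bc_i(0)=0$ and $\bc_i'(0)=(e_i,0)$, where
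\[
e_i=(\cos\theta_i,\sin\theta_i),\qquad 0<\theta_{i+1}-\theta_i<\pi,\qquad
\theta_{i+n}=\theta_i+2\pi .
\]
\end{definition}

Up to a rigid motion and a scaling of the parameters, the curves at an interior
vertex of an embedded $G^1$ surface with regular patches always form a star.

We put $\ell_i=\ell_{e_i}$. Two arcs are \emph{opposite} if $e_{i'}=-e_i$. Let $q$
be the number of opposite pairs, so that the $e_i$ span $s=n-q$ lines. The star is
\emph{unbroken} if each opposite pair $\gamma_i,\gamma_{i'}$ lies on one smooth
regular curve. Stars with $q=0$ are unbroken.

A \emph{$G^k$ interpolant} is a family of germs of smooth immersions
$\bx_i:[0,\varepsilon)^2\to\RR^3$ with $\bx_i(t,0)=\bc_i(t)$ and
$\bx_i(0,t)=\bc_{i+1}(t)$, such that $\bx_{i-1}$ and $\bx_i$ have contact of order
$k$ along $\bc_i$. Since $[e_i,e_{i+1}]>0$, the patch $\bx_i$ is the graph of a
smooth function $f_i$ over the sector between $\gamma_i$ and $\gamma_{i+1}$.
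Conversely, such a graph is parametrized through
$(u,v)\mapsto\gamma_i(u)+\gamma_{i+1}(v)$. The problem is therefore linear in the
heights $z=(z_i)$.

Let $\cE$ be the local ring of smooth germs at $0\in\RR^2$, and let $\mm$ be its
maximal ideal.

\begin{definition}
Let $\cS$ be the $\cE$-module of families $f=(f_i)\in\cE^n$ such that all
derivatives of order $\le k$ of $f_i-f_{i-1}$ vanish along $\gamma_i$. The
\emph{trace} of $f$ is $(f_i\circ\gamma_i)_i$. A family $z$ of smooth functions on
the arcs is
\begin{itemize}
\item \emph{admissible} if it is the trace of an element of $\cS$;
\item \emph{compatible of order $j$} if there is a polynomial $P$ with
$z_i=P\circ\gamma_i+O(t^{j+1})$ for all $i$.
\end{itemize}
\end{definition}

A star has a $G^k$ interpolant if and only if its heights are admissible. The
pieces of $f\in\cS$ have the same $k$-jet at $0$, so compatibility of order $k$ is
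necessary. The enclosure problem asks what else is needed.

\subsection{Splines and syzygies}

Extend $\gamma_i$ smoothly to $t<0$, and let $\lambda_i\in\cE$ be an equation of
the extended curve, with linear part $\ell_i$. For an unbroken star we take
$\lambda_{i'}=-\lambda_i$ on opposite arcs. As for polynomial splines
\cite{SchenckStillman}, a syzygy $\sum_{i=1}^n\lambda_i^dh_i=0$ in $\cE$ and a germ
$P$ define an element of $\cS$ by
\begin{equation}\label{eq:syz}
f_i=P+\sum_{l=1}^i\lambda_l^dh_l,\qquad i=1,\dots,n .
\end{equation}
Conversely, for $f\in\cS$ the Taylor series of $f_i-f_{i-1}$ is divisible by that
of $\lambda_i^d$. To see this, take $\lambda_i$ as a coordinate.

We use the apolar pairing on $R_j$, defined by $\langle\ell_e^j,g\rangle=g(e)$. It
is nondegenerate and $(-1)^j$-symmetric, and the orthogonal of $\ell^aR_{j-a}$ is
$\ell^{j+1-a}R_{a-1}$. This gives the following standard fact (see
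\cite{GeramitaSchenck}).

\begin{lemma}\label{lem:powers}
For pairwise non-proportional linear forms $L_i$ and $1\le a_i\le j$, the space
$\sum_iL_i^{a_i}R_{j-a_i}$ has dimension $\min\bigl(j+1,\sum_i(j+1-a_i)\bigr)$. In
particular, for $j\ge d$, the sum of the spaces $\ell_i^dR_{j-d}$, one for each of
the $s$ lines, is direct if $(s-1)(j-k)\le d$, and equals $R_j$ if
$(s-1)(j-k)\ge d$.
\end{lemma}

\begin{proof}
The orthogonal of the sum consists of the multiples of $\prod_iL_i^{j+1-a_i}$.
\end{proof}

\begin{lemma}\label{lem:high}
\textup{(i)} Suppose that $z_l=0$ for $l\ne i$, that
$\prod_{l\ne i}\lambda_l\circ\gamma_i$ has finite order, and that the order of $z_i$
is at least as large. Then $z$ is the trace of a single smooth germ.

\textup{(ii)} Every $z=O(t^{2d})$ is admissible.
\end{lemma}

\begin{proof}
Every smooth function on $\gamma_i$ extends to a germ in $\cE$. For (i), take a
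suitable multiple of $\prod_{l\neq i}\lambda_l$. For (ii), we may assume that
$z_l=0$ for $l\ne i$. The function $(\lambda_{i-1}\lambda_{i+1})^d$ has order $2d$ on
$\gamma_i$. Take a suitable multiple of it on the two sectors adjacent to
$\gamma_i$, and $0$ on the others.
\end{proof}

\subsection{Leading terms}

For $j\ge d$, consider the homogeneous splines on the fan of tangent rays, and the
relations among their values:
\begin{align*}
S_j&=\{(g_i)\in R_j^n:\ \ell_i^d\text{ divides }g_i-g_{i-1}\text{ for all }i\},\\
O_j&=\Bigl\{c\in\RR^n:\ \sum_ic_i\,g_i(e_i)=0\text{ for all }g\in S_j\Bigr\}.
\end{align*}
We call $O_j$ the \emph{obstruction space} of degree $j$. We say that $S_j$
\emph{lifts} if for each $g\in S_j$ there is $f\in\cS$ with
$f_i-g_i\in\mm^{j+1}$ for all $i$.

\begin{lemma}\label{lem:lift}
If $(s-1)(j+1-k)\ge d$, then
\begin{equation}\label{eq:nak}
\mm^{j+1}=\sum_i\lambda_i^d\,\mm^{j+1-d}
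\end{equation}
and $S_j$ lifts. If the star is unbroken, $S_j$ lifts for all $j\ge d$.
\end{lemma}

\begin{proof}
Equality \eqref{eq:nak} follows from Lemma~\ref{lem:powers} and Nakayama's lemma.
Let $g\in S_j$ and write $g_i-g_{i-1}=\ell_i^dh_i$. Then
$\sum_i\lambda_i^dh_i\in\mm^{j+1}$. By \eqref{eq:nak}, we obtain a syzygy after
changing the $h_i$ by elements of $\mm^{j+1-d}$, and \eqref{eq:syz} with $P=g_n$
lifts $g$.

If the inequality fails, the sum in Lemma~\ref{lem:powers} is direct in degree $j$,
so the terms $\ell_i^dh_i$ cancel line by line. For an unbroken star, the terms
$\lambda_i^dh_i$ then cancel too.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $N\ge k$. If $S_j$ lifts and $O_j=0$ for all $j>N$, then every
$z=O(t^{N+1})$ is admissible.
\end{proposition}

\begin{proof}
If $z=O(t^j)$ with $j>N$, the coefficients of $t^j$ in $z$ are the values
$g_i(e_i)$ of some $g\in S_j$. Subtracting the trace of a lift of $g$ raises the
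order of $z$. After finitely many steps, Lemma~\ref{lem:high}(ii) applies.
\end{proof}

\section{Obstructions and null splines}

\subsection{Duality}

Let $\cG_j$ be the space of families $G=(G_i)\in R_j^n$ with
$G_i-G_{i-1}=c_i\ell_i^j$ for some $c\in\RR^n$, the \emph{jump vector} of $G$. We
view $G$ as the $C^{j-1}$ function equal to $G_i$ on the cone spanned by $e_i$ and
$e_{i+1}$.

\begin{definition}
A \emph{null spline} of degree $j\ge d$ is an element $G\in\cG_j$ such that, for all
$i$, the form $\ell_i^{j-k}$ divides $G_i$, or equivalently $G_{i-1}$.
\end{definition}

If a piece $G_{i-1}$ of a null spline is zero, then $G_i=c_i\ell_i^j$ vanishes at
$e_{i+1}$, so it is zero too. Hence a nonzero null spline has only isolated zeros
on the unit circle.

\begin{proposition}\label{prop:dual}
$O_j$ is the space of jump vectors of the null splines of degree $j$.
\end{proposition}

\begin{proof}
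A vector $c$ annihilates the values of all forms in $R_j$ if and only if
$\sum_ic_i\ell_i^j=0$, that is, if and only if it is the jump vector of some
$G\in\cG_j$. For $g\in S_j$, put $D_i=g_i-g_{i-1}$. Summation by parts gives
\[
\sum_ic_i\,g_i(e_i)=\sum_i\langle G_i-G_{i-1},g_i\rangle
=-\sum_i\langle G_{i-1},D_i\rangle .
\]
The families $(D_i)$ form the kernel of the sum map
$\bigoplus_i\ell_i^dR_{j-d}\to R_j$. A functional vanishes on this kernel exactly
when it factors through the map. Thus $c\in O_j$ if and only if there is
$P\in R_j$ such that $G_{i-1}+P$ is orthogonal to $\ell_i^dR_{j-d}$ for all $i$.
This says that $G+P$ is a null spline.
\end{proof}

Suppose that $s\le j+1$. The $j$-th powers attached to distinct lines are then
independent, so the jumps of $G\in\cG_j$ cancel line by line. Choosing one index
$a$ in each opposite pair, we can write
\begin{equation}\label{eq:PH}
G=P+H,\qquad P\in R_j,\qquad H=\sum_ab_a\sgn(\ell_a)\,\ell_a^j,\qquad b_a=c_a/2 .
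\end{equation}
Since $2H(v)=G(v)-(-1)^jG(-v)$, the part $H$ of a null spline vanishes to order at
least $j-k$ on the $q$ lines that carry opposite pairs.

\subsection{Counting zeros}

For $F\in\cG_j$ with $j\ge1$, let $Z(F)$ be the number of connected components of its
zero set on the unit circle. The derivative $\partial_eF$ belongs to $\cG_{j-1}$,
and it has no jump across the rays $\pm e$. Differentiation along a ray thus
removes a knot. We now bound the number of zeros that it loses.

\begin{lemma}\label{lem:rolle}
Let $F\in\cG_j$ with $j\ge2$, and let $e$ be a unit vector. If $F$ has $\mu$
isolated multiple zeros on the circle, other than $\pm e$, then
\[
Z(\partial_eF)\ge Z(F)-2+\mu .
\]
\end{lemma}

\begin{proof}
Away from $\pm e$, the angular derivative of $u=F/\ell_e^j$ vanishes exactly where
$\partial_eF$ does. Suppose that $A$ components of the zero set of $F$ avoid
$\pm e$, and that $F$ vanishes at $B$ of the two points $\pm e$. Then
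$Z(F)\le A+B$, and there is nothing to prove if $A=0$.

Otherwise, the complement of these $A$ components consists of $A$ open arcs. Near
each end of such an arc, $u$ is analytic and not constant, so
$\partial_eF\ne0$ there. An arc that avoids $\pm e$ contains a zero of
$\partial_eF$, by Rolle's theorem. So does an arc containing a point $\pm e$ at
which $F$ vanishes, because $\partial_eF(\pm e)=\pm jF(\pm e)$. This gives at least
$A-(2-B)$ distinct components. The $\mu$ multiple zeros give $\mu$ more.
\end{proof}

\begin{lemma}\label{lem:H}
Let $j\ge 2$, and let $H$ be as in \eqref{eq:PH}, with exactly $r$ nonzero terms,
$2\le r\le j+1$. If $H$ vanishes on the corresponding $r$ lines, then $r\ge3$, and
$H$ has exactly $2r$ zeros on the circle, all simple.
\end{lemma}

\begin{proof}
A sum of two nonzero terms vanishes on neither of its lines, and has at most one
zero on the circle in each of the four open sectors. So $r\ge3$. No piece of $H$
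is zero, because the powers are independent. Differentiating along $r-2$ of the
lines leaves a sum of two nonzero terms of degree $j-r+2\ge1$. By
Lemma~\ref{lem:rolle},
\[
Z(H)+\mu\le4+2(r-2)=2r,
\]
where $\mu$ counts the multiple zeros off the first line used. Since
$Z(H)\ge2r$ and the first line is arbitrary, the lemma follows.
\end{proof}

\subsection{Obstructions of higher degree}

\begin{definition}\label{def:M}
Suppose that $q=1$, and place the opposite pair along the $x$-axis. Let $M$ be the
largest $m\ge0$ for which there is a univariate polynomial $Q$ of degree $\le k$
with the following property. At $\cot\theta_i$, the polynomial $Q+1$ vanishes to
order at least $m$ if $e_i$ is above the axis, and $Q$ does so if $e_i$ is below.
\end{definition}

The $n-2$ points $\cot\theta_i$ are distinct, and both kinds occur. Hermite
interpolation, and a count of the zeros of $Q'$, give
\begin{equation}\label{eq:M}
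\Bigl\lfloor\frac{k+1}{n-2}\Bigr\rfloor\le M\le
1+\Bigl\lfloor\frac{k-1}{n-2}\Bigr\rfloor .
\end{equation}

\begin{proposition}\label{prop:higher}
\textup{(i)} If $q\ne1$ or $n\ge k+4$, then $O_j=0$ for all $j>d$.

\textup{(ii)} Let $q=1$, $n\le k+3$ and $j\ge d$. Then $O_j=0$ if $j>k+M$. If
$j\le k+M$, then for every $g\in S_j$ the numbers $g_i(e_i)$ are the values of a
single form of degree $j$.
\end{proposition}

\begin{proof}
Let $j>d$ and let $G$ be a null spline of degree $j$ with nonzero jump vector. All
the $e_i$ are isolated multiple zeros of $G$.

We first show that $s\le j+1$. Otherwise, differentiate $G$ along $j-1$ distinct
lines of the fan. Let $\rho\in\{1,2\}$ be the number of rays on the first of them.
By Lemma~\ref{lem:rolle}, the resulting piecewise linear function $F$ satisfies
\[
Z(F)\ge n+(n-\rho)-2(j-1).
\]
It breaks along $r\le n-\rho-(j-2)$ rays at most. These rays cut the circle into
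$r$ half-open arcs. An arc of length $\le\pi$ meets at most one component of the
zero set. At most one arc is longer, and it meets at most two. Hence
$Z(F)\le n-\rho-j+3$. The two bounds give $n\le j+1$, which contradicts
$n\ge s\ge j+2$.

We may now use \eqref{eq:PH}. The function $H\ne0$ has multiple zeros on all $q$
lines. By Lemma~\ref{lem:H} it has a single term. It then vanishes on a single
line, so $q=1$.

Now let $q=1$, $j\ge d$ and $s\le j+1$. Up to a scalar, an element of $\cG_j$ with
nonzero jump vector is $P+\max(y,0)^j$ with $P\in R_j$. It is a null spline if and
only if $P=y^jQ(x/y)$, with $Q$ as in Definition~\ref{def:M} for $m=j-k$. So
$O_j\ne0$ exactly when $j\le k+M$. If $n\ge k+4$, then $M\le1$ by \eqref{eq:M}, and
(i) is proved.

In (ii) we always have $s\le j+1$. If $O_j\neq0$, its generator says that
$g_{i'}(e_{i'})=(-1)^jg_i(e_i)$ on the opposite pair. Since $s\le j+1$, values with
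this property can be interpolated by one form.
\end{proof}

\section{The constraints of order $k+1$}

\subsection{Monodromy}

Let $V_i=\ell_iR_k/\RR\ell_i^d$, a space of dimension $k$. Each class has exactly one
representative that vanishes at $e_{i+1}$. Taking its class in $V_{i+1}$ defines an
isomorphism
\begin{equation}\label{eq:T}
T_i:V_i\to V_{i+1},\qquad
T_i(g)=g-\frac{g(e_{i+1})}{[e_i,e_{i+1}]^d}\,\ell_i^d .
\end{equation}
It depends only on the lines spanned by $e_i$ and $e_{i+1}$.

\begin{definition}
The \emph{monodromy} of the star is $T=T_n\circ\dots\circ T_1:V_1\to V_1$.
\end{definition}

By construction, $G\mapsto G_1$ identifies the null splines of degree $d$ with the
fixed vectors of $T$. Since $\ell_iR_k$ is the orthogonal of $\ell_i^d$, the apolar
pairing induces a nondegenerate form on $V_i$, and $T_i$ preserves these forms.
Thus $T$ is orthogonal for odd $k$ and symplectic for even $k$. In both cases its
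spectrum, with multiplicities, is invariant under inversion.

\subsection{Total positivity}

We use two results of Gantmacher and Krein \cite[Chapter~II]{GK}. An invertible
matrix is oscillatory if all its minors are nonnegative and its entries next to
the diagonal are positive. A product of oscillatory matrices has positive simple
eigenvalues. For splines on the real line, arguments of this type appear in
\cite{FriedlandMicchelli}. On the circle there is no global affine coordinate, so
we work with blossoms \cite{Ramshaw}.

The next statement also covers sequences of directions that close up after a half
turn.

\begin{proposition}\label{prop:osc}
Let $(\theta_i)_{i\in\ZZ}$ be increasing, with $\theta_{i+p}=\theta_i+\omega\pi$ for
some positive integers $p,\omega$, and with $\theta_{i+d}-\theta_i<\pi$ for all $i$.
Then the eigenvalues of $T_p\circ\dots\circ T_1$ are real, simple and of one sign.
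For even $k$, none has modulus $1$. For odd $k$, exactly one has modulus $1$, and
it equals $(-1)^p$.
\end{proposition}

\begin{proof}
Let $\hat g$ be the symmetric $d$-linear form associated with $g\in R_d$. With
exponents denoting repeated arguments, put
\[
X_b^{i}(g)=\hat g(e_i^{\,b},e_{i+1},\dots,e_{i+d-b}),\qquad 0\le b\le d .
\]
If $g$ vanishes to order exactly $d-b$ at $e_i$, then $X^i_b(g)\ne0$ and
$X^i_{b'}(g)=0$ for $b'>b$. Hence $X_1^i,\dots,X_k^i$ are coordinates on $V_i$.

Fix $i$. For $\alpha,\beta\ge0$ with $\alpha+\beta\le k$, put
\[
B(\alpha,\beta)=\hat g(e_i^{\,\alpha},e_{i+1}^{\,\beta+1},e_{i+2},\dots,
e_{i+d-\alpha-\beta}).
\]
Then $B(b,0)=X_b^i$ and $B(0,a)=X_{a+1}^{i+1}$. For $2\le r\le d$, the hypothesis
gives $e_{i+1}=u_re_i+v_re_{i+r}$ with $u_r,v_r>0$. Therefore
\[
B(\alpha,\beta+1)=u_rB(\alpha+1,\beta)+v_rB(\alpha,\beta),\qquad r=d-\alpha-\beta .
\]
It follows that $X^{i+1}_{a+1}=\sum_{b=0}^kt_{ab}X_b^i$ for $0\le a\le k$. Here
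$t_{ab}$ is a positively weighted count of the paths from $(b,0)$ to $(0,a)$ in the
triangle $\alpha+\beta\le k$, with steps $(-1,1)$ and $(0,1)$. We have $t_{ab}>0$
for $b\le a$ and $t_{ab}=0$ for $b>a$. By Lindstr\"om's lemma \cite{Lindstrom}, each
minor of $t$ is the weighted count of the corresponding families of disjoint
paths, so it is nonnegative.

To apply $T_i$, we choose $X_0^i$ so that $X_d^{i+1}=g(e_{i+1})=0$. The matrix of
$T_i$ is therefore $-A_i$, where
\[
(A_i)_{a+1,b}=\frac{t_{a0}t_{kb}-t_{ab}t_{k0}}{t_{k0}},\qquad 0\le a<k,\quad
1\le b\le k .
\]
By the Schur complement formula, the minor of $A_i$ with $a\in I$ and $b\in J$ is
$t_{k0}^{-1}$ times the minor of $t$ with rows $I\cup\{k\}$ and columns
$\{0\}\cup J$. So all minors of $A_i$ are nonnegative. The entries with $b>a$ are
positive. So are those with $b=a$, because the straight path from $(0,0)$ to
$(0,a)$ is disjoint from the path $(a,0)\to(a,k-a)\to(0,k)$. As $T_i$ is invertible,
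$A_i$ is oscillatory.

Since $X^{p+1}_b=(-1)^{\omega d}X^1_b$, the matrix of $T_p\circ\dots\circ T_1$ is
$(-1)^{p+\omega d}A_p\cdots A_1$. The product $A_p\cdots A_1$ has $k$ distinct
positive eigenvalues, which are permuted by inversion. One of them equals $1$ if
and only if $k$ is odd, and in that case $d$ is even.
\end{proof}

\subsection{The number of constraints}

\begin{theorem}\label{thm:count}
Let $\delta=\dim O_{k+1}$.
\begin{enumerate}
\item[(i)] Suppose that $s\le k+2$. Then $\delta=1$ if $q=1$ or if $k$ and $q$ are
both odd. Otherwise $\delta=0$.
\item[(ii)] Suppose that $s\ge k+3$, and put $\delta_0=1$ if $k$ is odd and $n$ is
even, and $\delta_0=0$ otherwise. Then
\[
\delta_0\le\delta=\dim\ker(T-I)\le k .
\]
We have $\delta=\delta_0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\theta_{i+k+1}-\theta_i<\pi$ for all $i$, which holds if all angles are
less than $\pi/(k+1)$;
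\item[(b)] every arc has an opposite arc;
\item[(c)] the slopes lie outside a proper algebraic subset of $\RR^n$;
\item[(d)] all angles are equal.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In \eqref{eq:PH} with $j=d$, the form $P$ can take any values on the $s$ lines.
So $\delta$ is the dimension of the space of functions $H$ that vanish on the $q$
lines carrying opposite pairs. It is $0$ for $q=0$ and $1$ for $q=1$.

Let $q\ge2$ and let $H\neq0$ vanish on these lines. It has at least two terms, and
by Lemma~\ref{lem:H} all $q$ coefficients $b_a$ are nonzero. Hence $\delta\le1$. By
the same lemma, $H$ changes sign exactly $q$ times in a half turn. Since
$H(-v)=(-1)^kH(v)$, the numbers $q$ and $k$ have the same parity. If both are odd,
the matrix $\bigl(\sgn[e_a,e_{a'}]\,[e_a,e_{a'}]^d\bigr)$ is skew-symmetric of odd
size, so $\delta=1$.

It remains to exclude the case where both are even. This amounts to the known
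nonsingularity of the matrices $(|x_a-x_{a'}|^d)$ for odd $d$ \cite{DGM}; here is a
direct argument. Number the lines by angles $\phi_1<\dots<\phi_q<\phi_1+\pi$. On the
circle, $H$ is $u(\theta)=\sum_ab_a|\sin(\theta-\phi_a)|^d$. Differentiate $H$ along
all the lines except two consecutive ones, $a$ and $a+1$. This multiplies $b_a$ and
$b_{a+1}$ by factors of the same sign, and leaves a combination of
$|\ell_a|^{d-q+2}$ and $|\ell_{a+1}|^{d-q+2}$. By Lemma~\ref{lem:rolle} it has zeros,
so $b_ab_{a+1}<0$. The numbers $u'(\phi_a)$ also alternate strictly in sign. But
$\sum_ab_au'(\phi_a)=0$, because the derivative of $|\sin|^d$ is odd. This is a
contradiction.

(ii) No nonzero form of degree $d$ vanishes on all $s$ lines. So a null spline is
determined by its jump vector, and $\delta=\dim\ker(T-I)\le k$.

Case (a) is Proposition~\ref{prop:osc} with $p=n$ and $\omega=2$. In case (b), $n$ is
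even and $T$ is the square of $T_s\circ\dots\circ T_1$. The proposition applies to
the latter with $\omega=1$, because $s>d$.

Next, put $\xi_i=\cot\theta_i$. In the basis $(x-\xi_1y)^by^{d-b}$, $1\le b\le k$, of
$V_1$, the entries of $T$ are rational functions of $\xi\in\RR^n$. They are regular
wherever cyclically consecutive $\xi_i$ are distinct. Evaluate them at a point
with $0<\theta_1<\dots<\theta_n<\pi$. This is not a star, but
Proposition~\ref{prop:osc} applies with $p=n$ and $\omega=1$. It gives
$\dim\ker(T-I)=\delta_0$ at that point, so $\delta\le\delta_0$ outside a proper
algebraic set. If $k$ is odd and $n$ is even, it also gives $\det T=1$ at that
point. Since $(\det T)^2=1$, the rational function $\det T$ is identically $1$. An
orthogonal map of determinant $1$ in odd dimension has a fixed vector. This proves
$\delta\ge\delta_0$ for all stars, and (c).

For (d), cases (a) and (b) allow us to assume that $n$ is odd and $n<2d$. Suppose
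that $\delta>0$. There is then a nonzero complex null spline whose restriction $u$
to the circle is an eigenvector of the rotation by $2\pi/n$. Its Fourier
coefficients $\hat u(l)$ are supported on one class $l\equiv a\pmod n$, and we may
take $|a|<d$. Put $\theta_n=0$ and
\[
\chi(l)=\prod_{r=0}^d(l-d+2r).
\]
The differential operator with symbol $\chi$ annihilates the forms of degree $d$,
so it maps $u$ to a combination of Dirac masses at the $\theta_i$. This combination
is nonzero, since the jump vector is. Hence $\chi(l)\hat u(l)$ is a nonzero
constant on the class of $a$. So $\chi$ has no zero in this class, and $u(0)=0$
gives
\begin{equation}\label{eq:fourier}
\sum_{l\equiv a}\frac1{\chi(l)}=0 .
\end{equation}
Since $\chi(a)\ne0$, the number $a-d$ is odd. Thus $\chi(a)$ is a product of $d+1$
consecutive odd integers including $\pm1$, and $|\chi(a)|\le(2d-1)!!<2^dd!$. The
numbers $a\pm n$ have the parity of $d$, so $|a\pm n|\ge d+2$. The terms of
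\eqref{eq:fourier} with $l\ne a$ therefore have total modulus at most
\[
2\sum_{r\ge1}\frac1{\chi(d+2r)}=\frac1{2^d}\sum_{r\ge1}\frac1{r(r+1)\cdots(r+d)}
=\frac1{2^d\,d\cdot d!}<\frac1{|\chi(a)|}.
\]
This contradicts \eqref{eq:fourier}.
\end{proof}

\section{$G^k$ interpolation around a vertex}

We first treat two configurations in which conditions of order higher than $k+1$
occur.

\subsection{One opposite pair}

\begin{proposition}\label{prop:onepair}
If $q=1$ and $n\le k+3$, then $z$ is admissible if and only if it is compatible of
order $N=k+M$.
\end{proposition}

\begin{proof}
Put $p=n-2=s-1$. For $j>N$, we have $O_j=0$ by Proposition~\ref{prop:higher}, and
$S_j$ lifts by \eqref{eq:M} and Lemma~\ref{lem:lift}. Sufficiency follows from
Proposition~\ref{prop:reduce}.

Conversely, let $z$ be the trace of $f\in\cS$. Subtracting $f_n$ from all the pieces,
we may assume that $f_n=0$. Let $\gamma_1,\gamma_r$ be the opposite arcs, and let
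$\kappa\in\{2,3,\dots,\infty\}$ be the order of $\lambda_1\circ\gamma_r$. We can
choose $\lambda_r\equiv-\lambda_1$ modulo $\mm^\kappa$. If $\kappa$ is finite, all
data of order $\ge p+\kappa$ are traces of smooth germs, by Lemma~\ref{lem:high}(i).
It is therefore enough to prove compatibility of order $N'=\min(N,p+\kappa-1)$.

This is clear if $N'\le k$. If $N'=d$, the terms of degree $d$ of $f$ form an element
of $S_d$, and Proposition~\ref{prop:higher}(ii) applies. So let $N'>d$. Then
$M\ge2$, and $p\le k-1$ by \eqref{eq:M}.

Write $f_i-f_{i-1}\equiv\lambda_i^dh_i$ modulo $\mm^{N'+1}$. Put
$\tilde f_i=f_i-\lambda_1^dh_1$ for $1\le i<r$, and $\tilde f_i=f_i$ for
$r\le i\le n$. The functions $(f_i-\tilde f_i)\circ\gamma_i$ have order $\ge d>p+1$,
and they vanish for $i=1$ and $i=r$. By Lemma~\ref{lem:high}(i) they form the trace
of a smooth germ. So it suffices to consider $(\tilde f_i\circ\gamma_i)_i$.

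We have $\lambda_1^d\equiv\pm\lambda_r^d$ modulo $\mm^{k+\kappa}$, and
$k+\kappa>N'$. Modulo $\mm^{N'+1}$, the jump of $\tilde f$ across $\gamma_1$ is thus
zero, and its jump across each other $\gamma_i$ is a multiple of $\lambda_i^d$. These
jumps belong to distinct lines, and their sum is zero. By \eqref{eq:M}, the sum in
Lemma~\ref{lem:powers} is direct in all degrees $j<N$. Considering terms of lowest
degree, we see that all the jumps, and hence all the $\tilde f_i$, lie in
$\mm^{N'}$. Their terms of degree $N'$ form an element of $S_{N'}$, and
Proposition~\ref{prop:higher}(ii) gives compatibility of order $N'$.
\end{proof}

\subsection{Crossings}

Let $n=4$ and $q=2$. In suitable smooth coordinates, $\gamma_1,\dots,\gamma_4$ lie on
the curves
\[
y=0,\qquad x=0,\qquad y=\varphi(x),\qquad x=\psi(y).
\]
The orders $\kappa$ of $\varphi$ and $\nu$ of $\psi$ measure the contact between
opposite arcs. We number the arcs so that $2\le\nu\le\kappa\le\infty$.

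\begin{proposition}\label{prop:cross}
Let $a$ be the least positive integer with $a\nu\ge k+1$. Then $z$ is admissible if
and only if it is compatible of order $N=k+\lfloor a/2\rfloor$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:high}(i), data supported on $\gamma_3$ and of order $\ge\kappa+2$
are traces of smooth germs, if $\kappa$ is finite. The same holds for $\gamma_4$ and
$\nu+2$. By Lemma~\ref{lem:powers}, for $j\ge d$ and $1\le b\le d$, the relations
\begin{equation}\label{eq:pade}
x^dA(x,w)=(x-w)^dB(x,w)+w^bC(x,w)
\end{equation}
that are homogeneous of degree $j$ form a space of dimension
$\max(0,2(j-k)-b)$.

\emph{Sufficiency.} There is a relation with $j=N+1$, $b=a$ and $A(1,0)\ne0$. For
$a=1$, take $A=B=1$. For $a\ge2$, a relation with $A(1,0)=0$ also has $B(1,0)=0$. It
is $w$ times a relation with $j=N$ and $b=a-1$, and these form a space of smaller
dimension. Substituting $w=\psi(y)$ and using $a\nu\ge d$, we obtain an element
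\[
(0,\ x^dA,\ x^dA,\ \psi^aC)\in\cS .
\]
Its trace is zero on $\gamma_1$ and $\gamma_2$. It has order exactly $N+1$ on
$\gamma_3$, and order at least $2(N+1)\ge2d$ on $\gamma_4$. Multiplying by smooth
germs and using Lemma~\ref{lem:high}(ii), we see that all data of order $>N$
supported on $\gamma_3$ are admissible.

The same holds for $\gamma_4$. This follows by symmetry if $\nu\ge d$, and from
$N+1\ge k+2\ge\nu+2$ otherwise. Finally, any $z=O(t^{N+1})$ is reduced to the case
$z_1=z_2=0$ by subtracting the trace of a germ $u(x)+v(y)\in\mm^{N+1}$.

\emph{Necessity.} We may assume that $\nu\le k$, and that $z$ is the trace of
$f\in\cS$ with $f_1=0$. In formal power series, $f_2=x^dh_2$, $f_4=y^dh_1$ and
\begin{equation}\label{eq:X}
x^dh_2+(y-\varphi)^dh_3=y^dh_1+(x-\psi)^dh_4 .
\end{equation}

Suppose first that $\nu=k$, so that $N=d$. The terms of degree $d$ give
$h_2(0)=h_4(0)$ and $h_1(0)=h_3(0)$. The coefficient of $x^ky^k$ then gives
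$h_1(0)\varphi_k=h_2(0)\psi_k$, where $\varphi_k$ and $\psi_k\ne0$ are Taylor
coefficients. Hence $z$ agrees up to order $d$ with the trace of
$h_1(0)\,xy/\psi_k$.

Suppose now that $\nu<k$. Then $z_4$ has order $\ge\nu+2$, so it suffices to show that
$z_3$ has order greater than $N'=\min(N,\kappa+1)$. Give $x$ the weight $\nu$ and $y$
the weight $1$, and let $w$ be the leading term of $\psi$. All terms of
$(y-\varphi)^d-y^d$ have weight at least $k+\kappa\nu>N'\nu$. Assume that the lowest
weight occurring in $x^dh_2$ or $(x-\psi)^dh_4$ is $j\nu+r\le N'\nu$, with
$0\le r<\nu$. The terms of this weight in \eqref{eq:X} show that $y^d$ divides
\[
y^r\bigl(x^dA(x,w)-(x-w)^dB(x,w)\bigr),
\]
where $A,B$ are forms of degree $j-d$, not both zero. If $r=0$, this is a relation
\eqref{eq:pade} with $b=a$ and $j\le N$. If $r>0$, it gives one with $b=a-1$ and
$j\le N-1$. Neither exists. So every monomial $x^\alpha y^\beta$ of $x^dh_2$ satisfies
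$\alpha+\beta/\nu>N'$, and $z_3=f_2\circ\gamma_3$ has order greater than $N'$.
\end{proof}

\subsection{The enclosure theorem}

\begin{theorem}\label{thm:main}
Consider a star of valence $n$, with $q$ opposite pairs and $s=n-q$ tangent lines.
It has a $G^k$ interpolant if and only if it satisfies the condition in the first
applicable case below.
\begin{enumerate}
\item[(A)] If $q=1$ and $n\le k+3$: the heights are compatible of order $k+M$, with
$M$ as in Definition~\ref{def:M}.
\item[(B)] If the star is unbroken, in particular if $q=0$, or if $2s\ge k+3$: there
is a polynomial $P$ of degree $\le k$ with
\[
z_i(t)=P(\gamma_i(t))+\zeta_i\,t^{k+1}+O(t^{k+2})\quad\text{for all }i,
\]
such that
\begin{equation}\label{eq:constraint}
\sum_{i=1}^nc_i\,\zeta_i=0
\end{equation}
for the jump vector $c$ of every null spline of degree $k+1$. The number of
independent equations \eqref{eq:constraint} is given by Theorem~\ref{thm:count}.
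\item[(C)] If $n=4$ and $q=2$: the heights are compatible of order
$k+\lfloor a/2\rfloor$, with $a$ as in Proposition~\ref{prop:cross}.
\item[(D)] In the remaining cases, where $q\ge2$ and $6\le2s\le k+2$: with
$N=k+\lfloor k/(s-1)\rfloor$, there are polynomials $P$ of degree $\le N$ and $h_i$
of degree $\le N-d$ such that $\sum_i\lambda_i^dh_i\in\mm^{N+1}$ and
\[
z_i=\Bigl(P+\sum_{l=1}^i\lambda_l^dh_l\Bigr)\circ\gamma_i+O(t^{N+1}),
\qquad i=1,\dots,n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Cases (A) and (C) are Propositions~\ref{prop:onepair} and~\ref{prop:cross}. Outside
case (A), we have $O_j=0$ for all $j>d$, by Proposition~\ref{prop:higher}.

In case (B), let $z$ be the trace of $f\in\cS$, and let $P$ be the common $k$-jet of
the $f_i$. Their terms of degree $d$ form an element of $S_d$ with values $\zeta_i$,
so \eqref{eq:constraint} holds by Proposition~\ref{prop:dual}. Conversely,
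\eqref{eq:constraint} says that the $\zeta_i$ are the values of some $g\in S_d$. By
Lemma~\ref{lem:lift}, $S_j$ lifts for all $j\ge d$. We subtract from $z$ the traces
of $P$ and of a lift of $g$, and apply Proposition~\ref{prop:reduce} with $N=d$.

In case (D), necessity follows by truncating Taylor series. We have
$(s-1)(N+1-k)\ge d$. By \eqref{eq:nak}, the $h_i$ can be changed by elements of
$\mm^{N+1-d}$ so as to form a syzygy. Then \eqref{eq:syz} defines an element of $\cS$
with trace $z+O(t^{N+1})$. Since $S_j$ lifts for $j>N$,
Proposition~\ref{prop:reduce} concludes the proof.
\end{proof}

\begin{remark}\label{rem:P}
If $s\ge k+1$ or the star is unbroken, the sums \eqref{eq:constraint} do not depend
on the choice of $P$. Indeed, if the difference of two choices has order $j\le k$,
its leading form vanishes on all $s$ lines. This is impossible for $s\ge k+1$. For
an unbroken star, that form can be removed by subtracting a multiple of the product
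of the $s$ curve equations, which has zero trace. So the difference may be assumed
to lie in $\mm^d$, and it changes $\zeta$ by the values of a form of degree $d$.
\end{remark}

\begin{corollary}
A star whose heights are compatible of order $\lfloor(3k+1)/2\rfloor$ has a $G^k$
interpolant. For no $k$ can this order be lowered. If $q=0$, order $k+1$ suffices,
and if moreover $n\le k+2$, order $k$ suffices.
\end{corollary}

\begin{proof}
Each condition in Theorem~\ref{thm:main} follows from compatibility of the highest
order that appears in it, and that order is at most $k+\lfloor(k+1)/2\rfloor$. For
sharpness, take four straight rays with $q=1$. Then $M=\lfloor(k+1)/2\rfloor$ by
\eqref{eq:M}. Let $z$ be $t^{k+M}$ on one of the opposite rays and $0$ on the other
three rays. It is compatible of order $k+M-1$ but not of order $k+M$. The last
assertion follows from case (B) and Theorem~\ref{thm:count}(i).
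\end{proof}

\section{$G^k$ interpolation of a general network}

Let $\cM\subset\RR^3$ be a closed embedded $C^k$ surface. A \emph{network} on $\cM$
is a finite family of smooth regular embedded arcs $\bc_\tau:[0,1]\to\RR^3$ that lie
on $\cM$ and meet only at their ends. We assume that they cut $\cM$ into embedded
triangles and quadrilaterals, with all angles in $(0,\pi)$. Each vertex then carries
a star. An \emph{interpolant} is an embedded $C^k$ surface divided by the network in
the same way, each face being the image of a smooth embedding $\bx_\sigma$ of the
standard triangle or square, with boundary curves $\bc_\tau$.

To obtain polynomial patches, we keep the Taylor data at the vertices, interpolate
them along each edge, and then fill the faces. This scheme is used for $G^1$
splines in \cite{MVV}; see also \cite{Peters91}.

\begin{theorem}
A network has an interpolant if and only if each of its stars satisfies the
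condition of Theorem~\ref{thm:main}. If the curves $\bc_\tau$ are polynomial, the
patches can then be chosen polynomial.
\end{theorem}

\begin{proof}
Necessity is clear. For the converse, choose a smooth vector field transverse to
$\cM$ and a smooth surface $\cM_0$ that is $C^1$-close to $\cM$. The flow identifies
a neighborhood of $\cM$, smoothly, with an open set $U\subset\cM_0\times\RR$ whose
fibers are intervals. The network projects to a network on $\cM_0$.

Near each point of $\cM_0$ there is a $C^k$ function that is smooth on each closed
face, has its graph in $U$ and takes the prescribed heights on the arcs. At a
vertex this is Theorem~\ref{thm:main}, and elsewhere a smooth function will do. A
smooth partition of unity gives a global function with the same properties. Each
face of $\cM_0$ is a smooth disc with convex corners, so its boundary
parametrization extends to a diffeomorphism from the triangle or the square. The
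graph is therefore an interpolant.

Assume now that the curves are polynomial. Let $\tau$ be shared by the faces
$\sigma,\sigma'$. In both domains, take affine coordinates $(t,u)$ in which the
domain is standard and $\tau$ is the side $u=0$. Modulo $u^d$, contact of order $k$
means that
\[
\bx_\sigma\equiv\bc_\tau(t)+\sum_{r=1}^k\mathbf v_r(t)u^r,\qquad
\bx_{\sigma'}\equiv\bx_\sigma\Bigl(t+\sum_{r=1}^ka_r(t)u^r,\
\sum_{r=1}^kb_r(t)u^r\Bigr),
\]
with smooth coefficients and $b_1<0$. Put $L=3k+3$. Replace $\mathbf v_r,a_r,b_r$ by
$C^L$-close polynomials with the same derivatives of order $\le L$ at $t=0$ and
$t=1$. The same formulas define polynomial $k$-jets along $\tau$ for both faces,
and these jets have contact of order $k$.

Fix a face $\sigma$, and let $W_\tau$ be the product of the $d$-th powers of the
equations of its sides other than $\tau$. Modulo $u^d$, the coefficients of
$1/W_\tau$ have denominators dividing $(t(1-t))^{2k+1}$. The change in the jet along
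$\tau$ is $C^{L-k}$-small and vanishes to order $L-k$ at both ends. So it equals
$W_\tau E_\tau$ modulo $u^d$, with $E_\tau$ smooth and $C^1$-small. The patch
$\tilde\bx=\bx_\sigma+\sum_\tau W_\tau E_\tau$ has the new polynomial jets along all
its sides.

There is a polynomial map $\mathbf p$ with the same boundary jets, which we build
one side at a time. If the jets already agree along some sides, then
$\tilde\bx-\mathbf p=WE$, where $E$ is smooth and $W$ is the product of the $d$-th
powers of their equations. Along the next side, the coefficients of the $k$-jet of
$E$ are rational in $t$, with poles at most at $0$ and $1$. Being smooth on $[0,1]$,
they are polynomials. We add $W$ times this jet to $\mathbf p$.

When all sides have been treated, we replace $E$ in $\tilde\bx=\mathbf p+WE$ by a
$C^1$-close polynomial map. The new patches are polynomial, interpolate the curves
and have contact of order $k$. They are arbitrarily $C^1$-close to the old ones, so
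they are regular and form an embedded surface \cite[\S8]{Munkres}.
\end{proof}

\section{Examples}

We write $\alpha_i=\theta_{i+1}-\theta_i$.

\subsection{Tangent and curvature continuity}

For $k=1$ and even $n$, the null splines of degree $2$ are the multiples of
$G_i=(-1)^i\ell_i\ell_{i+1}/\sin\alpha_i$. Equation \eqref{eq:constraint} becomes the
known condition \cite{Peters91,HPS09}
\[
\sum_i(-1)^i(\cot\alpha_{i-1}+\cot\alpha_i)\,\zeta_i=0,
\]
where $2\zeta_i$ is the normal curvature of $\bc_i$.

For $k=2$, the case studied in \cite{HPS10,HPS12}, a cubic null spline is determined
by its angular derivatives $y_i$ at the $e_i$. They are subject to
\[
\frac{y_{i-1}}{\sin\alpha_{i-1}}+2(\cot\alpha_{i-1}+\cot\alpha_i)\,y_i
+\frac{y_{i+1}}{\sin\alpha_i}=0 .
\]
The symmetric matrix of this system is positive definite if all $\alpha_i<\pi/3$. It
has a negative diagonal entry if $\alpha_{i-1}+\alpha_i>\pi$. For $n=7$, join two such
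configurations by a path on which $q\le1$. The matrix is singular at some point of
the path, where $\delta>\delta_0$. So the equality $\delta=\delta_0$ in
Theorem~\ref{thm:count}(ii) does not hold for all angles.

\subsection{$G^3$ continuity at low valence}

For $k=3$ and $n\le5$, a star has an interpolant if and only if its heights are
compatible of the order $N$ given below.
\[
\begin{array}{c|c|c|c|c|c|c}
 & q=0 & n=4,\ q=1 & \multicolumn{2}{c|}{n=4,\ q=2} & n=5,\ q=1 & n=5,\ q=2\\
 & & & \nu\le3 & \nu\ge4 & & \\ \hline
N & 3 & 5 & 4 & 3 & 4 & 3
\end{array}
\]

\subsection{Equal angles}

Consider an unbroken star with all $\alpha_i=2\pi/n$. By Theorem~\ref{thm:count},
there is a constraint exactly when $k$ is odd, $n$ is even, and either $n/2$ is odd
or $n>2k+2$. In that case the line $O_d$ is invariant under rotation. It is not
spanned by $(1,\dots,1)$, since $\sum_i\ell_i^d\ne0$ for even $d$. The constraint is
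therefore
\[
\sum_i(-1)^i\zeta_i=0 .
\]
For instance, take straight rays, with $z_1=t^4$ and all other heights zero. These
curves lie on a $C^3$ surface. They have a $G^3$ interpolant if and only if $n$ is
odd or $n\in\{4,8\}$.

\appendix

\section{An algorithm for the enclosure test}

We summarize the test for a star without opposite tangents. The input consists of
the Taylor expansions of the curves up to order $k+1$.
\begin{enumerate}
\item Solve the linear system $z_i=P\circ\gamma_i+O(t^{k+1})$ for $P$ of degree
$\le k$. If it has no solution, there is no interpolant.
\item If $n\le k+2$, there is an interpolant.
\item Otherwise, compute the $k\times k$ matrix $T$ from \eqref{eq:T}, and a basis of
$\ker(T-I)$.
\item For each basis vector, compute the pieces $G_1,\dots,G_n$ by \eqref{eq:T}, and
the jumps $c_i=-G_{i-1}(e_{i+1})/[e_i,e_{i+1}]^{k+1}$.
\item Let $\zeta_i$ be the coefficient of $t^{k+1}$ in $z_i-P\circ\gamma_i$. There is
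an interpolant if and only if $\sum_ic_i\zeta_i=0$ for each basis vector.
\end{enumerate}

\end{document}
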